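\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Lexicographic Ramsey numbers of monotone and arbitrary arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Fishburn and Graham states that every sufficiently large $d$-dimensional array of distinct real numbers has an $n\times\dots\times n$ subarray which is ordered lexicographically, up to permuting and reversing the coordinates. We study two quantitative forms of this theorem.

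First, we consider the side length $F_d(n)$ which is needed when the array is monotone. Buci\'c, Sudakov, and Tran asked whether $F_d(n)$ is polynomial or exponential for $d\ge3$. We answer their question and determine this function up to a constant in the exponent in every dimension: $F_3(n)=2^{\Theta(\sqrt n)}$, while $F_d(n)=2^{\Theta_d(n^{d-3})}$ for all $d\ge4$.

Second, we show that for arbitrary arrays a side length of $2^{n^{O_d(n^{d-2})}}$ suffices. For $d\ge 3$, this removes one exponential from the triply exponential bound of Gir\~ao, Kronenberg, and Scott, and it also improves their bound for finding a subarray which is merely monotone.
\end{abstract}

\section{Introduction}\label{sec-intro}

The Erd\H{o}s--Szekeres theorem \cite{ES} says that every sequence of $(n-1)^2+1$ distinct real numbers has a monotone subsequence of length $n$. One can read it as a canonical Ramsey theorem for orderings: however a large set of integers is reordered, on some $n$ of them the new order is one of two standard ones. In 1993, Fishburn and Graham \cite{FG} identified the corresponding standard orderings of a $d$-dimensional grid.

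\begin{definition}\label{def-array}
A \emph{$d$-dimensional array} is an injective function $f:A_1\times\dots\times A_d\to\R$, where the $A_i$ are finite sets of integers. If all $A_i$ have size $n$, we call the domain an \emph{$n$-grid} and say that $f$ has \emph{side} $n$. A \emph{subarray} is a restriction of $f$ to a product of subsets of the $A_i$.

The array is \emph{monotone} if for each $i\in[d]$ it is either increasing on all lines in direction $i$, or decreasing on all of them. It is \emph{lex-monotone} with \emph{pattern} $(\sigma,\eps)$, where $\sigma$ is a permutation of $[d]$ and $\eps\in\{-1,1\}^d$, if the following holds for all distinct points $x,y$: taking $i$ to be the first index in the list $\sigma(1),\dots,\sigma(d)$ with $x_i\ne y_i$, we have $f(x)<f(y)$ exactly when $\eps_ix_i<\eps_iy_i$.
\end{definition}

Let $M_d(n)$ and $L_d(n)$ be the least $N$ such that every $d$-dimensional array of side $N$ has, respectively, a monotone or a lex-monotone subarray of side $n$. Clearly $M_d(n)\le L_d(n)$. Fishburn and Graham proved that these numbers are finite, a result which was later applied to partial orders \cite{FFT} and to constraint satisfaction \cite{BK}. Their upper bounds were of Ackermann type, whereas a random array gave them $L_d(n)\ge n^{(1-1/d)n^{d-1}}$.

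Buci\'c, Sudakov, and Tran \cite{BST} showed that $M_d(n)$ is at most doubly exponential for $d\le3$ and at most triply exponential for every $d$. Gir\~ao, Kronenberg, and Scott \cite{GKS} then obtained, for all $d\ge3$,
\begin{equation}\label{eq-gks}
M_d(n)\le 2^{n^{O_d(n^{d-1})}}\qquad\text{and}\qquad L_d(n)\le 2^{2^{2^{O_d(n^{d-2})}}}.
\end{equation}
In the plane, \c{C}i\c{c}eksiz, Jin, R\"aty, and Tomon \cite{CJRT} proved the singly exponential bound $M_2(n)\le2^{n^{4+o(1)}}$.

The bounds on $L_d(n)$ in \cite{BST,GKS} are obtained in two stages. One passes to a monotone subarray, and only then looks for a lex-monotone one. The cost of the second stage is measured by the following function.

\begin{definition}\label{def-F}
Let $F_d(n)$ be the least $N$ such that every monotone $d$-dimensional array of side $N$ has a lex-monotone subarray of side $n$.
\end{definition}

Thus $L_d(n)\le M_d(F_d(n))$. Fishburn and Graham showed that $F_2(n)\le 2n^2-5n+4$ and $F_3(n)\le 2^{(2+o(1))n}$. Buci\'c, Sudakov, and Tran proved that the first of these bounds is exact, and that $F_d(n)\le 2^{O_d(n^{d-2})}$ for all $d\ge3$. With only polynomial lower bounds available, they asked whether for $d\ge3$ the function $F_d(n)$ is polynomial in $n$ or exponential in a power of $n$. Our main result settles this question and finds the correct power for every $d$.

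\begin{theorem}\label{thm-F}
As $n\to\infty$, we have
$$2^{(1/\sqrt6-o(1))\sqrt n}\le F_3(n)\le 2^{(6+o(1))\sqrt n},$$
and $F_d(n)=2^{\Theta_d(n^{d-3})}$ for every fixed $d\ge4$.
\end{theorem}

Both bounds come from a problem in the plane. Suppose that we must choose a random $n$-grid in a square of side $2^m$ without seeing the monotone array on it. How likely can we make it that the resulting subarray is lex-monotone? For $m$ between $\sqrt n$ and $n$, the answer turns out to be $2^{-\Theta(n/m)}$. A three-dimensional array needs about $2^{\Theta(n/m)}$ parallel planes to compensate for this probability, and balancing this against $2^m$ explains the square root.

\bigskip

By Theorem \ref{thm-F}, the two-stage approach to $L_d(n)$ necessarily loses an exponential when $d\ge3$. Our second result avoids this loss by finding the lexicographic structure directly.

\begin{theorem}\label{thm-L}
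For every $d\ge2$ there is a constant $\gamma=\gamma(d)$ such that for all $n\ge2$,
$$M_d(n)\le L_d(n)\le 2^{n^{\gamma n^{d-2}}}.$$
\end{theorem}

This improves both estimates in (\ref{eq-gks}), the second one by a full exponential. The case $d=2$ is not new, since it follows from \cite{CJRT} and the quadratic bound on $F_2(n)$.

Our approach is taken from the recent work of Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov \cite{GHMS} on canonical Ramsey numbers of tripartite hypergraphs. They lower the uniformity by fixing a few vertices in one part, and then apply a \emph{density} version of the canonical theorem to what remains. To prove the density version \cite[Theorem 3.3]{GHMS}, they combine the analysis of popular colours, which goes back to Lefmann and R\"odl \cite{LR}, with a sampling step: when no colour is popular, a small random subset of one part is rainbow for many vertices of the other. In the proof of Theorem \ref{thm-L} we run this argument with intervals of values as colours, so that a rainbow sample gives parallel hyperplanes whose values do not interleave. The upper bounds in Theorem \ref{thm-F} likewise carry a density statement from one dimension to the next. For that theorem we need two further ingredients, a planar argument which uses many scales at once and a random construction which matches it.

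Other extensions of the Erd\H{o}s--Szekeres theorem to higher dimensions were studied by Szab\'o and Tardos \cite{ST} and by Linial and Simkin \cite{LS}. Closer to our setting, Reiher, R\"odl, Sales, Sames, and Schacht \cite{RRSSS} considered orderings of all $k$-element subsets of a set. In that non-partite problem the number of exponentials needed grows with $k$, in contrast to Theorem \ref{thm-L}.

\subsection{Paper organisation}

Section \ref{sec-monotone} contains the proof of Theorem \ref{thm-F}. We give the constructions first and the upper bounds in Section \ref{subsec-sampling}. Theorem \ref{thm-L} is proved in Section \ref{sec-arbitrary}, and Section \ref{sec-concl} describes what remains open.

Throughout, $n\ge2$. We write $[N]=\{1,\dots,N\}$ and $[0,N)=\{0,\dots,N-1\}$. For sets of points $P,Q$, the notation $f(P)<f(Q)$ means that every value of $f$ on $P$ is smaller than every value on $Q$. We say that $f$ \emph{separates} $P$ and $Q$ if $f(P)<f(Q)$ or $f(Q)<f(P)$.

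\section{Lexicographic subarrays of monotone arrays}\label{sec-monotone}

After reversing some coordinates, a monotone array becomes \emph{increasing}, meaning that $f(x)\le f(y)$ whenever $x_i\le y_i$ for all $i$. It is therefore enough to consider increasing arrays. In a lex-monotone subarray of an increasing array all signs $\eps_i$ equal $1$, so the pattern is given by the permutation $\sigma$ alone, which we call its \emph{type}. In the plane there are two types, $(1,2)$ and $(2,1)$.

Our lower bounds are obtained by stacking independent copies of a random planar array.

\begin{proposition}\label{prop-stack}
Let $g$ be a random increasing array on $[0,N)^2$ such that for every $n$-grid and each of the two types, $g$ has this type on this grid with probability at most $\rho$. If $d\ge3$ and $N^{dn}\rho^{n^{d-2}}\le1$, then $F_d(n)>N$.
\end{proposition}

\begin{proof}
Arrange the planes $\{x\}\times[0,N)^2$, for $x\in[0,N)^{d-2}$, in the lexicographic order of $x$, and order the points of each plane by an independent copy of $g$. This defines an increasing array on $[0,N)^d$. If it is lex-monotone on $A_1\times\dots\times A_d$, then the $n^{d-2}$ copies of $g$ indexed by $A_1\times\dots\times A_{d-2}$ all have the same type on $A_{d-1}\times A_d$. The expected number of lex-monotone subarrays of side $n$ is therefore at most
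$$\binom Nn^d\cdot2\rho^{n^{d-2}}\le\frac{2}{(n!)^d}<1,$$
so for some outcome there are none.
\end{proof}

For $d\ge4$ it will suffice to give the whole plane one of the two types at random. For $d=3$ we need $\rho$ to be very small. We achieve this by repeatedly cutting the square in half, changing the direction of the cuts only rarely. The point is that at every stage there is some chance of starting a run of parallel cuts which continues down to the smallest scale.

\begin{proposition}\label{prop-cuts}
For every integer $m\ge2$ there is a random increasing array on $[0,2^m)^2$ which has any given type on any given $n$-grid with probability at most $\exp\left(-\frac{n-1}{em}\right)$.
\end{proposition}

\begin{proof}
Let $q=1/m$. Give the whole square a label from $\{1,2\}$ uniformly at random, and order the points of a labelled rectangle recursively as follows. If the rectangle is a single row or column, order it increasingly. Otherwise, if its label is $i$, cut it into two halves by bisecting the range of the $i$-th coordinate, and put all points of the lower half before all points of the upper half. Each half, independently, keeps the label $i$ with probability $1-q$ and receives the other label with probability $q$. Let $g$ be an array inducing the resulting order. If $x\le y$ coordinatewise, then a cut which separates $x$ from $y$ has $x$ in its lower half, so $g$ is increasing.

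Fix an $n$-grid $A\times B$. By symmetry, it suffices to consider the type $(1,2)$. Fix $b<b'$ in $B$. For a rectangle $Q=I\times J$ with dyadic sides and $b,b'\in J$, let $k(Q)=\max\{|A\cap I|-1,0\}$, and let $h(Q)\le m-1$ be the number of times $J$ can be bisected with $b$ and $b'$ staying in the same half. Call a cut \emph{fatal} if it is made in such a rectangle with $k(Q)\ge1$ and bisects $J$ between $b$ and $b'$. After a fatal cut we have $g(a',b)<g(a,b')$ for some $a<a'$ in $A$, so $g$ does not have type $(1,2)$ on $A\times B$.

Let $P_i(Q)$ be the probability that the process started from $Q$ with label $i$ makes no fatal cut, and put $\theta=1-q/e$. We claim that whenever $k=k(Q)\ge1$ and $h=h(Q)$,
\begin{equation}\label{eq-survive}
P_1(Q)\le\theta^{k-1}\qquad\text{and}\qquad P_2(Q)\le\big(1-(1-q)^h\big)\theta^{k-1}.
\end{equation}
Note that $(1-q)^h\ge(1-1/m)^{m-1}\ge1/e$. Hence (\ref{eq-survive}) implies that
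\begin{equation}\label{eq-mixed}
(1-\lambda)P_1(Q)+\lambda P_2(Q)\le\theta^{k(Q)}\qquad\text{for all }q\le\lambda\le1,
\end{equation}
and this inequality is trivially true when $k(Q)=0$.

We prove (\ref{eq-survive}) by induction on the area of $Q$. Since $k\ge1$ and $b,b'\in J$, the rectangle $Q$ is not a single row or column, so it does get cut. If it has label $1$, then its halves $Q',Q''$ satisfy $k(Q')+k(Q'')\ge k-1$. They evolve independently, and each receives label $2$ with probability $q$, so (\ref{eq-mixed}) gives $P_1(Q)\le\theta^{k(Q')+k(Q'')}\le\theta^{k-1}$.

Suppose now that $Q$ has label $2$. If $h=0$, the first cut is fatal and $P_2(Q)=0$. Otherwise, the half $Q'$ whose second side contains $b$ and $b'$ has $k(Q')=k$ and $h(Q')=h-1$, whence
$$P_2(Q)=qP_1(Q')+(1-q)P_2(Q')\le\Big(q+(1-q)\big(1-(1-q)^{h-1}\big)\Big)\theta^{k-1}=\big(1-(1-q)^h\big)\theta^{k-1}.$$
This proves the claim. Applying (\ref{eq-mixed}) to the whole square with $\lambda=1/2$, we find that the probability of making no fatal cut is at most $\theta^{n-1}\le\exp\left(-\frac{n-1}{em}\right)$.
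\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm-F}]
For $d=3$, let $m=\lfloor\sqrt{(n-1)/6}\rfloor$, which is at least $2$ for large $n$. Since $3e\ln2<6$, we have $2^{3m}\exp\left(-\frac{n-1}{em}\right)\le1$. Propositions \ref{prop-stack} and \ref{prop-cuts} now give $F_3(n)>2^m$. For $d\ge4$, let $g$ have type $(1,2)$ or type $(2,1)$ on the whole square, each with probability $1/2$. Proposition \ref{prop-stack} with $\rho=1/2$ gives $F_d(n)>\lfloor2^{n^{d-3}/d}\rfloor$.
\end{proof}

\subsection{Sampling a lexicographic grid}\label{subsec-sampling}

For the upper bounds we show that the lex-monotone subarrays of any increasing array are dense with respect to one fixed distribution on grids.

\begin{definition}\label{def-sampler}
An \emph{$(M,p)$-sampler} in dimension $d$ is a random pair $(\Gamma,\sigma)$, where $\Gamma\subseteq[0,M)^d$ is an $n$-grid and $\sigma$ is a permutation of $[d]$, such that every fixed increasing array on $[0,M)^d$ has type $\sigma$ on $\Gamma$ with probability at least $p$.
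\end{definition}

If such a sampler exists with $p>0$, then $F_d(n)\le M$. We will use two simple facts. The first is the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

\begin{proposition}\label{prop-kst}
Let $0<p\le1$, let $k,R$ be positive integers with $R\ge2k/p$, and let $S\subseteq[0,R)$ be a random set with $\expect|S|\ge pR$. If $U$ is a uniformly random $k$-subset of $[0,R)$, independent of $S$, then $\prob[U\subseteq S]\ge(p/2)^k$.
\end{proposition}

\begin{proof}
Given $S$, the probability equals $\binom{|S|}k/\binom Rk\ge\max\{(|S|-k)/R,0\}^k$. The last expression is convex in $|S|$, so its expectation is at least $(p-k/R)^k\ge(p/2)^k$.
\end{proof}

The second fact, a form of Kraft's inequality, says that a typical element of a dense set has other elements near it at almost every scale. For $u\in[0,2^m)$ and $j\in[m]$, let $D_j(u)$ be the set of integers in $[0,2^m)$ whose $m$-digit binary expansion, read from the left, first differs from that of $u$ in the $j$-th digit. The sets $D_1(u),\dots,D_m(u)$ are pairwise disjoint intervals.

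\begin{proposition}\label{prop-kraft}
For every $S\subseteq[0,2^m)$, there are at most $2^m/4$ elements $u\in S$ for which two or more of the intervals $D_j(u)$ are disjoint from $S$.
\end{proposition}

\begin{proof}
Assume that $S$ is non-empty, and choose one of its elements digit by digit, tossing a fair coin whenever both values of the next digit can be completed to an element of $S$. If exactly $z$ of the intervals $D_j(u)$ miss $S$, then $u\in S$ is chosen with probability $2^{z-m}$. These probabilities sum to $1$, and the claim follows.
\end{proof}

We can now construct planar samplers which match Proposition \ref{prop-cuts}. The two-colouring of cells in the next proof is the one used by Fishburn and Graham \cite{FG} to bound $F_2(n)$. Our saving comes from guessing only intervals which contain cells of the right colour, rather than the cells themselves.

\begin{proposition}\label{prop-plane}
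For all positive integers $k,s$ with $ks\ge n$, there is a $(16k\cdot4^s\cdot n,\,16^{-k})$-sampler in dimension $2$.
\end{proposition}

\begin{proof}
Put $\ell=2^{2s}$, and let $f$ be an increasing array on $[0,16k\ell n)^2$. Divide the square into $n\times n$ \emph{cells}, indexed by $(x,y)\in[0,16k\ell)^2$. Give the cell $(x,y)$ colour $1$ if
$$f(nx,ny+n-1)<f(nx+n-1,ny),$$
and colour $2$ otherwise.

Suppose that $I_1<\dots<I_n$ are disjoint intervals and that, for some $y$, each segment $I_a\times\{y\}$ contains a cell $(x_a,y)$ of colour $1$. Writing $z_a=n\cdot\min I_a$, we have for all $a<n$ that
$$f(z_a,ny+n-1)\le f(nx_a,ny+n-1)<f(nx_a+n-1,ny)<f(z_{a+1},ny).$$
Hence $f$ has type $(1,2)$ on the grid $\{z_1,\dots,z_n\}\times\{ny,\dots,ny+n-1\}$, which depends only on the segments. In the same way, $n$ disjoint segments of a line in direction $2$ determine a grid, on which $f$ has type $(2,1)$ if each segment contains a cell of colour $2$.

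Group the cells into $\ell\times\ell$ \emph{blocks}, and write the index of a cell as $\ell r+u$, with $r\in[0,16k)^2$ and $u\in[0,\ell)^2$. For $i\in\{1,2\}$ and $j\in[2s]$, the \emph{$j$-th segment} of this cell in direction $i$ consists of the cells obtained by replacing $u_i$ with an element of $D_j(u_i)$. Let $W$ be one of the two sets $\{1,\dots,s\}$ and $\{s+1,\dots,2s\}$. Call a cell \emph{$(i,W)$-good} if for every $j\in W$, its $j$-th segment in direction $i$ contains a cell of colour $i$.

If a cell is $(i,W)$-good for neither choice of $W$, then at least two of its segments in direction $i$ avoid colour $i$. Apply Proposition \ref{prop-kraft} to the cells of colour $i$ on each line in direction $i$ of each block. It shows that at most a quarter of all cells have colour $i$ and are $(i,W)$-good for neither $W$. Summing over both colours, at least half of all cells are good for one of the four pairs $(i,W)$. Thus, if the cell, $i$, and $W$ are chosen independently and uniformly, the cell is $(i,W)$-good with probability at least $1/8$.

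The sampler is defined as follows. Choose $i$, $W$, $u$, and the coordinate $r_{3-i}$ independently and uniformly, and independently choose a uniform $k$-subset $U\subseteq[0,16k)$. For each of the $k$ cells $\ell r+u$ with $r_i\in U$, take its segments in direction $i$ with indices in $W$. These are $ks\ge n$ pairwise disjoint segments of one line. Output the grid determined by the first $n$ of them, together with the type $(i,3-i)$. None of these choices depends on $f$.

Let $S$ be the set of values $r_i$ for which $\ell r+u$ is $(i,W)$-good. We showed that $\expect|S|\ge\frac18\cdot16k$, and that $f$ has the required type if $U\subseteq S$. By Proposition \ref{prop-kst}, this happens with probability at least $16^{-k}$.
\end{proof}

To increase the dimension, we need parallel hyperplanes which are separated over a common box. The search for such a dominant direction follows Buci\'c, Sudakov, and Tran \cite{BST}. Here we also keep track of the probability of success.

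\begin{proposition}\label{prop-step}
Let $d\ge3$ and $p>0$. If there is an $(M,p)$-sampler in dimension $d-1$, then there is a $\big(dM\lceil2dn/p\rceil,\,(\frac p{2d})^n\big)$-sampler in dimension $d$.
\end{proposition}

\begin{proof}
Let $R=\lceil2dn/p\rceil$, and let $f$ be an increasing array on $[0,dMR)^d$. Divide the cube into cells $c+[0,dM)^d$, where $c=dMr$ and $r\in[0,R)^d$. For $i\in[d]$, let $w_i$ be the point whose $j$-th coordinate is $M\cdot((j-i)\bmod d)$, and put $w_{d+1}=w_1$. In passing from $w_i$ to $w_{i+1}$, the $i$-th coordinate rises from $0$ to $(d-1)M$ and every other coordinate drops by $M$. Colour the cell with the index $i$ for which $f(c+w_i)$ is smallest, so that $f(c+w_i)<f(c+w_{i+1})$.

For any cell and any $i$, let $Q_i(c)$ be the set of points $x$ with $x_i=c_i$ and $x_j-c_j-(w_{i+1})_j\in[0,M)$ for all $j\ne i$. Every point of $Q_i(c)$ is coordinatewise at most $c+w_i$. If $c'$ is a later cell on the same line in direction $i$, then every point of $Q_i(c')$ is coordinatewise at least $c+w_{i+1}$. Therefore, if the cell $c$ has colour $i$, then
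\begin{equation}\label{eq-dominant}
f(Q_i(c))<f(Q_i(c')).
\end{equation}

Now make the following choices independently: a uniform $i\in[d]$, uniform coordinates $r_j$ for $j\ne i$, a pair $(\Gamma,\sigma)$ from the given sampler, and a uniform $n$-subset $U\subseteq[0,R)$. Each $Q_i(c)$ is a translate of $[0,M)^{d-1}$ in the coordinates other than $i$, and so contains a copy of $\Gamma$. Output the union of these copies over the $n$ cells with $r_i\in U$, which is an $n$-grid. The accompanying type lists $i$ first, followed by the other coordinates in the order given by $\sigma$.

Let $S$ be the set of values $r_i$ for which the cell has colour $i$ and $f$ has type $\sigma$ on its copy of $\Gamma$. For any fixed cell, $i$ equals its colour with probability $1/d$, and given this, the second condition holds with probability at least $p$. Hence $\expect|S|\ge pR/d$. If $U\subseteq S$, then $f$ has the required type by (\ref{eq-dominant}), and Proposition \ref{prop-kst} completes the proof.
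\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm-F}]
For $d=3$, apply Proposition \ref{prop-plane} with $k=s=\lceil\sqrt n\rceil$, and then Proposition \ref{prop-step}. This gives
$$F_3(n)\le3\cdot(16k\cdot4^k\cdot n)\cdot(6n\cdot16^k)=2^{(6+o(1))\sqrt n}.$$

For $d\ge4$, start instead with $k=1$ and $s=n$, which gives a planar $(N_2,p_2)$-sampler with $N_2=16n4^n$ and $p_2=1/16$. Proposition \ref{prop-step} then yields an $(N_j,p_j)$-sampler in each dimension $j\ge3$, where
$$N_j=jN_{j-1}\lceil2jn/p_{j-1}\rceil\qquad\text{and}\qquad p_j=\Big(\frac{p_{j-1}}{2j}\Big)^n.$$
By induction, $\log(1/p_j)=O_j(n^{j-2})$. Consequently,
$$\log F_d(n)\le\log N_d\le O_d(n)+\sum_{j=2}^{d-1}\log(1/p_j)=O_d(n^{d-3}),$$
as required.
\end{proof}

\section{Lexicographic subarrays of arbitrary arrays}\label{sec-arbitrary}

We prove Theorem \ref{thm-L} by induction on the dimension. Fixing several parallel hyperplanes turns one array into a family of arrays, and these hyperplanes will be separated only over a dense set of points. We therefore prove a density theorem for families of arrays. Its essential feature is that the proportion of arrays which become lex-monotone depends neither on the density nor on the size of the family.

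The one-dimensional case is a variant of the main step of \c{C}i\c{c}eksiz, Jin, R\"aty, and Tomon \cite{CJRT}, to whom the use of a common binary structure is due. We give a short proof of the form we need.

\begin{proposition}\label{prop-line}
Let $f_1,\dots,f_T$ be injective real functions on a set of at least $2^{16T^2n^2}$ integers. Then there is a subset of size $n$ on which at least $T/(4n^2)$ of the functions are monotone in the same direction.
\end{proposition}

\begin{proof}
We first observe that any set of $2^{T+1}s$ points of the domain contains sets $A<B$ of size $s$ which are separated by every $f_a$. Start with the lower and upper halves of the set, and treat the functions one at a time. If the current sets have size $2u$, consider the $2u$ points of their union on which $f_a$ is smallest. One of the sets contains at least $u$ of these points, and then the other contains at least $u$ of the remaining ones. So by halving both sets we can ensure that $f_a$ separates them.

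A \emph{$0$-cube} is a single point, with empty signature. For $\tau_1,\dots,\tau_h\in\{-1,1\}^T$, an \emph{$h$-cube} with \emph{signature} $(\tau_1,\dots,\tau_h)$ is a union of two $(h-1)$-cubes $A<B$, both with signature $(\tau_1,\dots,\tau_{h-1})$, such that $f_a(A)<f_a(B)$ if $\tau_h(a)=1$ and $f_a(B)<f_a(A)$ if $\tau_h(a)=-1$.

We claim that every set of at least $s_h=2^{(T+1)^2h^2}$ points contains an $h$-cube. This is clear for $h=0$, so let $h\ge1$ and assume it for $h-1$. We show by induction on $r$ that a set of at least $2^{(T+1)r}s_{h-1}$ points with no $h$-cube contains $(h-1)$-cubes of at least $2^r$ different signatures. The case $r=0$ is our assumption. For $r\ge1$, the observation gives separated sets $A<B$ of size $2^{(T+1)(r-1)}s_{h-1}$. Each contains at least $2^{r-1}$ signatures, and no signature occurs in both, as this would produce an $h$-cube. This completes the induction on $r$. Since only $2^{T(h-1)}$ signatures exist, the case $r=T(h-1)+1$ forces an $h$-cube. For this $r$ we have $2^{(T+1)r}s_{h-1}\le s_h$, which proves the claim.

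Let $\ell=\lceil\log_2n\rceil$. As $s_{2\ell}\le2^{16T^2n^2}$, the domain contains a $2\ell$-cube. Its points can be labelled by $\{0,1\}^{2\ell}$ so that the following holds: if $k$ is the last position in which two labels differ, then the point with digit $0$ there is the smaller one, and $f_a$ preserves or reverses the order of the two points according to $\tau_k(a)$. For each $a$, choose $\ell$ positions on which $\tau_k(a)$ is constant. There are $2\binom{2\ell}\ell\le4^\ell\le4n^2$ possibilities for the positions and the sign, so at least $T/(4n^2)$ functions make the same choice. They are all monotone, in the same direction, on the $2^\ell\ge n$ points whose labels vanish outside the chosen positions.
\end{proof}

The next proposition lowers the dimension, and it is here that we use the sampling argument of \cite{GHMS}. To find a direction without popular colours, we use the Loomis--Whitney inequality \cite{LW}: for $d\ge2$, every finite set $S\subseteq\mathbb Z^d$ satisfies $|S|^{d-1}\le\prod_{j=1}^d|\pi_j(S)|$, where $\pi_j$ deletes the $j$-th coordinate. For $Y\subseteq[N]$ and $H\subseteq[N]^{d-1}$, write $Y\times_jH$ for the set of points $x$ with $x_j\in Y$ and $\pi_j(x)\in H$.

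\begin{proposition}\label{prop-separate}
Let $d\ge2$ and $t,T\ge1$ be integers, let $0<\delta\le1/2$, and put $\delta'=\delta^{12(dtT)^2}$. Suppose that $N\ge1/\delta'$, that $f_1,\dots,f_T$ are arrays on $[N]^d$, and that $G\subseteq[N]^d$ has density at least $\delta$. Then there are a direction $j\in[d]$, a set $Y\subseteq[N]$ of size $t$, a set $H\subseteq[N]^{d-1}$ of density at least $\delta'$, and a set $\mathcal A\subseteq[T]$ of size at least $T/d$ such that $Y\times_jH\subseteq G$ and every $f_a$ with $a\in\mathcal A$ separates any two of the sets $\{y\}\times_jH$, $y\in Y$.
\end{proposition}

\begin{proof}
Set $\eta=\delta^{4dtT}$, $K=\lceil2\eta^{1-2d}\rceil$, and $\delta_1=\delta/(2d^T)$. Since $4tTd^T\le2^{3dtT}$ and $\eta\le\delta2^{-3dtT}$, we have
\begin{equation}\label{eq-eta}
tT\eta\le\delta_1/2.
\end{equation}
Also $K\le\eta^{-2d}\le N^d$. For each $a\in[T]$, list the points of $[N]^d$ in increasing order of $f_a$ and cut the list into $K$ intervals, each with at most $2N^d/K$ points. This defines a colouring $\chi_a:[N]^d\to[K]$, any two classes of which are separated by $f_a$. We say that a point $x$ is \emph{popular} for $a$ in direction $j$ if the colour $\chi_a(x)$ occurs at least $\eta N$ times on the line through $x$ in direction $j$.

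Let $C$ be a colour class of $\chi_a$, and let $S\subseteq C$ consist of the points which are popular for $a$ in all directions. Every axis-parallel line meeting $S$ contains at least $\eta N$ points of $C$, so $|\pi_j(S)|\le|C|/(\eta N)$ for all $j$. By the Loomis--Whitney inequality,
$$|S|^{d-1}\le\frac{|C|^d}{(\eta N)^d}\le\frac{2|C|^{d-1}}{K\eta^d}\le(\eta|C|)^{d-1}.$$
Summing over the classes, at most $\eta N^d$ points are popular for $a$ in all directions. Remove these points from $G$ for every $a$. By (\ref{eq-eta}), the remaining set has density at least $\delta/2$.

For each remaining point and each $a$, choose a direction in which the point is not popular for $a$. There are $d^T$ possible lists of directions, so one list is shared by a set $G_1\subseteq G$ of density at least $\delta_1$. Some direction $j$ appears in this list for a set $\mathcal A$ of at least $T/d$ indices. Thus no point of $G_1$ is popular in direction $j$ for any $a\in\mathcal A$.

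Choose $y_1,\dots,y_t\in[N]$ independently and uniformly. Call a line in direction $j$ \emph{good} if its $t$ points with $j$-th coordinates $y_1,\dots,y_t$ lie in $G_1$ and receive $t$ different colours under each $\chi_a$, $a\in\mathcal A$. Suppose that $G_1$ has density $\beta$ on a given line, and expose the $t$ points one by one. Each earlier point in $G_1$ rules out fewer than $T\eta N$ choices for the next, so the line is good with probability at least $\max\{\beta-tT\eta,0\}^t$. The average of $\beta$ over all lines is at least $\delta_1$. By convexity and (\ref{eq-eta}), the expected proportion of good lines is at least $(\delta_1/2)^t\ge\eta^t$.

Fix $Y=\{y_1,\dots,y_t\}$ attaining this proportion. Its elements are distinct, because a good line exists. Each good line determines at most $tT$ colours, namely those of its $t$ points under the colourings $\chi_a$, $a\in\mathcal A$. Let $H\subseteq[N]^{d-1}$ index a largest set of good lines which agree in all these colours. Its density is at least
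$$\eta^tK^{-tT}\ge\eta^{3dtT}=\delta'.$$
We have $Y\times_jH\subseteq G_1$. Finally, for each $a\in\mathcal A$ the $t$ sets $\{y\}\times_jH$ lie in $t$ different classes of $\chi_a$, so $f_a$ separates them.
\end{proof}

We can now state the density theorem. Let $\alpha_0=1$ and $\alpha_1=1/(4n^2)$, and define
$$\alpha_d=\frac1d\Big(\frac{\alpha_{d-1}}{4n^2}\Big)^{n+1}\quad\text{for }d\ge2,\qquad t_d=\frac{2n^2}{\alpha_{d-1}}\quad\text{for }d\ge1.$$
The numbers $t_d$ are integers, and $8\le t_1\le t_2\le\cdots$.

\begin{theorem}\label{thm-density}
For every $d\ge1$ there is a constant $\gamma_d$, depending only on $d$, such that the following holds for all $T\ge1$, $0<\delta\le1/2$, and $N\ge\delta^{-(t_dT)^{\gamma_d}}$. Given arrays $f_1,\dots,f_T$ on $[N]^d$, every set $G\subseteq[N]^d$ of density at least $\delta$ contains an $n$-grid on which at least $\alpha_dT$ of the arrays are lex-monotone with the same pattern.
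\end{theorem}

\begin{proof}
We take $\gamma_1=3$ and $\gamma_d=2\gamma_{d-1}+d+2$. If $d=1$, then $|G|\ge2^{(2n^2T)^3-1}\ge2^{16T^2n^2}$, and Proposition \ref{prop-line} applies.

Let $d\ge2$, and write $t=t_d$, $\alpha=\alpha_{d-1}$, and $\delta'=\delta^{12(dtT)^2}$. Since $12d^2\le8^d\le t^d$, our assumption gives
$$N\ge(1/\delta')^{(tT)^{2\gamma_{d-1}}}.$$
In particular, Proposition \ref{prop-separate} applies, and we let $j,Y,H,\mathcal A$ be as in its conclusion. For $a\in\mathcal A$ and $y\in Y$, let $f_{a,y}$ be the restriction of $f_a$ to the hyperplane $x_j=y$, viewed as an array on $[N]^{d-1}$. There are $T'=t|\mathcal A|$ such arrays and $t_{d-1}T'\le(tT)^2$, so we may apply the induction hypothesis to them and to the set $H$. We obtain an $n$-grid $\Gamma\subseteq H$ and a pattern which at least $\alpha t|\mathcal A|$ of the arrays $f_{a,y}$ have on $\Gamma$.

Let $Y_a$ be the set of $y\in Y$ for which $f_{a,y}$ has this pattern. At least $\alpha|\mathcal A|/2$ indices $a\in\mathcal A$ satisfy $|Y_a|\ge\alpha t/2=n^2$. Fix one of them. Since $f_a$ separates the sets $\{y\}\times_j\Gamma$, it induces a linear order on $Y$. By the Erd\H{o}s--Szekeres theorem, any $n^2$ elements of $Y_a$ include $n$ on which this order is increasing or decreasing. By averaging, at least a $\binom{n^2}n^{-1}\ge n^{-2n}$ proportion of the $n$-subsets of $Y_a$ are monotone in this sense. As $|Y_a|\ge2n$, a uniformly random $n$-subset $Z\subseteq Y$ is a monotone subset of $Y_a$ with probability at least
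$$n^{-2n}\Big(\frac{|Y_a|-n}t\Big)^n\ge\Big(\frac\alpha{4n^2}\Big)^n.$$

We can therefore fix $Z$, and one of the two directions of monotonicity, which work for at least
$$\frac12\cdot\frac{\alpha|\mathcal A|}2\cdot\Big(\frac\alpha{4n^2}\Big)^n\ge\alpha_dT$$
indices $a$. The corresponding arrays are all lex-monotone on the $n$-grid $Z\times_j\Gamma\subseteq G$. Their common pattern begins with the coordinate $j$, with the chosen sign, and continues with the pattern found on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-L}]
Apply Theorem \ref{thm-density} with $T=1$, $\delta=1/2$, and $G=[N]^d$. As $\alpha_d>0$, the single array is lex-monotone on the resulting grid, so $L_d(n)\le2^{t_d^{\gamma_d}}$. The recursion for $\alpha_j$ gives $1/\alpha_j\le n^{O_j(n^{j-1})}$ for all $j\ge1$. Hence $t_d\le n^{O_d(n^{d-2})}$, and the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

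We have determined the order of $\log F_d(n)$ in every dimension $d\ge3$, but not that of $\log L_d(n)$. For $d\ge3$ the bound of Theorem \ref{thm-L} is doubly exponential, while the lower bound of Fishburn and Graham is singly exponential. The main problem is therefore the following.

\begin{question}
Is it true that for every $d$ there is a constant $\gamma=\gamma(d)$ such that $L_d(n)\le2^{n^\gamma}$ for all $n\ge2$?
\end{question}

The inequality $L_d(n)\le M_d(F_d(n))$ cannot give a positive answer. Indeed, random arrays show that $M_d$ grows at least exponentially, so by Theorem \ref{thm-F} the right-hand side is at least $2^{2^{\Omega(\sqrt n)}}$ for $d\ge3$. In our own argument the second exponential has a single source. We separate $t_d$ hyperplanes at once, at a cost exponential in a power of $t_d$, although only $n$ of them are used in the end.

It would also be interesting to know whether $\log_2F_3(n)/\sqrt n$ converges. We have not tried to optimise the constants in Theorem \ref{thm-F}. Both come from the planar estimates in Propositions \ref{prop-cuts} and \ref{prop-plane}, so a natural first step is to find the best success probability of a planar sampler on a square of side $2^{\Theta(\sqrt n)}$.

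\end{document}
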